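# Free-boundary Brakke flows with rough barriers: existence and sharp boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelen constructed free-boundary Brakke flows in smooth domains with uniform $C^{3,\alpha}$ bounds, and showed that these particular flows are regular wherever a tangent flow is a multiplicity-one half-plane. We prove such a regularity theorem for every free-boundary Brakke flow, in any dimension and codimension, with a barrier that is only $C^1$. The flow is $C^1$ up to the barrier if the barrier is $C^{1,\mathrm{Dini}}$, and $C^{k,\alpha}$ if the barrier is $C^{k,\alpha}$, $k\ge1$. The Dini condition is sharp. We also prove existence in all Lipschitz domains, and short-time regularity from $C^1$ data.

## 1. Introduction

### 1.1. Known results

Let $\Omega\subset\mathbb R^N$ be smooth with uniform $C^{3,\alpha}$ bounds, and let $\Sigma$ be a smooth compact $n$-surface meeting $\partial\Omega$ orthogonally. Edelen [E, Theorem 1.1] constructed a free-boundary Brakke flow from $\Sigma$. It is smooth for a short time, and smooth near every point where a tangent flow is a multiplicity-one plane or half-plane. This result has two restrictions.

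The first is the class of flows. The proof follows White [W], so it covers smooth flows, flows from elliptic regularization, and their limits. Bao [Ba] showed that unit-regularity at the barrier also passes to limits. Brakke's theorem for *arbitrary* flows is known in the interior [Br, KT, ST, DGS] and at a fixed boundary [Ga]. At a free boundary it follows by reflection if the barrier is a hyperplane; see [Sc, Appendix A].

The second is the barrier. The monotonicity formula of [E] uses reflection across $\partial\Omega$, and $C^{k+1,\alpha}$ bounds on $\partial\Omega$ give $C^{k,\alpha}$ bounds on the flow, $k\geq2$. The later theory [Ba, BH] also assumes smooth barriers. Even for stationary varifolds, the theorem of Grüter–Jost [GJ] requires a $C^2$ barrier, and its extension by Edelen–Li [EL] requires a piecewise $C^2$ one. For a *fixed* boundary, $C^{1,\alpha}$ suffices [Bo, Ga].

We remove both restrictions.

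### 1.2. Setting

Fix $1\le n<N$. Let $\Omega\subset\mathbb R^N$ be open with locally Lipschitz boundary $S$ and **inner** unit normal $\nu$. Put $d=\operatorname{dist}(\cdot,S)$. A field $Y\in C^1_c$ is *inward* if $Y\cdot\nu\ge0$ a.e. on $S$.

**Definition.** Let $U$ be open, $I$ an interval and $\Lambda\ge0$. A *$\Lambda$-flow in $\Omega$ on $U\times I$* is a locally bounded family $(\mu_t)_{t\in I}$ of Radon measures on $U$, supported in $\overline\Omega$, together with a field $h\in L^2_{loc}(m)$, where $dm=d\mu_t\,dt$, such that the following hold.

**(F)** For a.e. $t$, $\mu_t$ is the weight of an integral $n$-varifold $V_t$, and
$$\int(\operatorname{div}_{V_t}Y+h\cdot Y)\,d\mu_t\le\Lambda\int_S|Y|\,d\mu_t\quad\text{for all inward }Y\in C_c^1(U;\mathbb R^N).$$

**(B)** For all $t_1<t_2$ in $I$ and $0\le\phi\in C^1_c(U\times I)$,
$$\mu_t(\phi)\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int(\partial_t\phi+h\cdot D\phi-\phi|h|^2)\,dm .$$

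Inside $\Omega$ this is an ordinary integral Brakke flow. For a classical surface, (F) says that the inner conormal is $\nu$. Every free-boundary Brakke flow in $\Omega$ in Edelen's sense is locally a $\Lambda$-flow (Lemma 1). Parabolic dilation by $1/r$ replaces $\Lambda$ by $r\Lambda$. A flow can be extended by zero past a final time.

Let $\mathcal M=\operatorname{spt}m$, with time slices $\mathcal M(t)$, and let $M_t=\mathcal M(t)\cap\Omega$. Where $M_t$ is smooth, $A$ denotes its second fundamental form.

A point $(x_0,t_0)\in\mathcal M$ with $x_0\in S$ is a *half-plane point* if $S$ is $C^1$ near $x_0$ and, for some $r_j\downarrow0$ and some $n$-plane $T\ni\nu(x_0)$,
$$r_j^{-n}\mu_{t_0-r_j^2}(x_0+r_j\,\cdot\,)\to\mathcal H^n\llcorner\{v\in T:v\cdot\nu(x_0)>0\}.$$
This holds in particular if one tangent flow is a multiplicity-one free-boundary half-plane.

A flow is *unit-regular in $\Omega$* if it is smooth with multiplicity one in a two-sided space-time neighbourhood of every interior point of Gaussian density one [SW]. This assumes nothing at the barrier.

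### 1.3. Results

Hölder spaces in space-time are parabolic. The barrier is $C^{1,\mathrm{Dini}}$ if $\nu$ has a modulus of continuity $\omega$ with $\int_0^1\omega(s)\,ds/s<\infty$.

**Theorem A (regularity).** *Let $(x_0,t_0)$ be a half-plane point of any $\Lambda$-flow, with $t_0$ interior to $I$. There are a ball $B$ centred at $x_0$, times $t_1<t_0<t_2$, and $t_*\in[t_0,t_2]$ with the following properties.*

1. *$\mu_t(B)=0$ for $t_*<t\le t_2$. If the flow is unit-regular in $\Omega$, then $t_*=t_2$.*
2. *In $B\times(t_1,t_*]$, the $M_t$ form a smooth properly embedded mean curvature flow, $M_t$ is dense in $\mathcal M(t)$, and $\mu_t=\mathcal H^n\llcorner M_t$ for $t<t_*$. Every point of $\mathcal M$ on the barrier is a half-plane point. If $p\in S$ is a nearest point to $x$, then*
$$|(T_xM_t)^\perp\nu(p)|+d(x)|A|(x,t)\to0\quad\text{uniformly as }d(x)\to0 .$$
3. *If $S$ is $C^{1,\mathrm{Dini}}$, $C^{k,\alpha}$ ($k\ge1$, $0<\alpha<1$) or $C^\infty$ near $x_0$, then this flow is respectively $C^1$ in space, $C^{k,\alpha}$ or $C^\infty$ up to $S$, and it meets $S$ orthogonally.*

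The time $t_*$ is needed because Brakke flows may vanish suddenly.

**Theorem B (existence).** *Let $\Omega$ be any open set with locally Lipschitz boundary. Let $\Sigma$ be a rectifiable $n$-chain in $\Omega$ with coefficients in $\mathbb Z$ or $\mathbb Z_2$, finite mass, and no boundary in $\Omega$.*

1. *There is a $0$-flow on $\mathbb R^N\times[0,\infty)$, unit-regular in $\Omega$, with $\mu_0=\lim_{t\downarrow0}\mu_t=\|\Sigma\|$. Moreover $\mu_t\ge\|\Sigma_t\|$ for a family of cycles $\Sigma_t$ in $\Omega$ that is continuous in the local flat topology and has $\Sigma_0=\Sigma$.*
2. *Suppose $\Sigma$ is a compact $C^1$ submanifold with $\Sigma\cap S=\partial\Sigma$, that $S$ is $C^1$ near $\partial\Sigma$, and that $\Sigma$ meets $S$ orthogonally. Then for some $\tau>0$, every point of $\mathcal M$ with $0<t<\tau$ is a smooth multiplicity-one interior point or a half-plane point.*

Theorem A applies to this flow with $t_*=t_2$. We make no claim about higher regularity at $t=0$.

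The regularity statements rest on a quantitative estimate. Write $x=(y,z)\in\mathbb R^n\times\mathbb R^{N-n}$, and let $x'$ denote all coordinates other than $x_n=y_n$. Put
$$L=\mathbb R^n\times\{0\},\qquad P_a=L\cap\{y_n>-a\},\qquad Q_r(x,t)=B_r(x)\times(t-r^2,t].$$
Cylinders in $(y,t)$-space are written $Q^n_r$, and $Q_r^+=Q_r^n\cap\{y_n\ge0\}$. Planes are identified with orthogonal projections.

For $0\le a\le\frac14$, a $\Lambda$-flow on $Q_1$ is *$(a,\delta,E)$-flat* if:

- (i) $\Lambda\le\delta$ and $\Omega\cap B_1=\{x\in B_1:x_n>f(x')\}$, where $f\in C^1(\overline{B_1^{N-1}})$, $f(0)=-a$, $Df(0)=0$ and $|Df|\le\delta$;
- (ii) $|z|\le E$ on $\mathcal M$;
- (iii) $\mu_t(B_1)\le\frac32\mathcal H^n(P_a\cap B_1)$ for all $t$;
- (iv) $\mathcal M(0)\cap\overline{B_{1/2}}\ne\emptyset$.

**Theorem C ($\varepsilon$-regularity).** *For $\beta\in(0,1)$ there are $\varepsilon_0,C>0$, depending only on $n,N,\beta$, with the following property. Consider a $(0,\varepsilon,\varepsilon)$-flat flow with $0<\varepsilon\le\varepsilon_0$. Let $\omega$ be the modulus of continuity of $Df$, and put*
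$$\eta(r)=\varepsilon r^\beta+\sup_{s\ge r}(r/s)^\beta\omega(s),\qquad\eta^*(r)=\int_0^r\eta(s)\frac{ds}s .$$

1. *The conclusions of Theorem A(2) hold in $Q_{1/2}$ with $t_*=0$. Each $M_t\cap B_{1/2}$, $-\frac14<t\le0$, is nonempty, and*
$$|(T_xM_t)^\perp\nu(p)|+d|A|+d^2|\nabla A|\le C\eta(d).\tag{1.1}$$
2. *Suppose $\int_0^1\omega(s)\,ds/s\le\varepsilon$. There is a chart $\Psi$ on $B_{1/2}$, as regular as $f$, with $\Psi(0)=0$, $|D\Psi-\mathrm{Id}|\le C\varepsilon$ and $\Psi^{-1}(\Omega)=\{x_n>0\}$. In this chart the part of $\mathcal M$ over $Q^+_{1/4}$ is a graph $z=u(y,t)$. We have $|u|+|Du|\le C\varepsilon$, $\partial_nu=0$ on $\{y_n=0\}$, and*
$$|Du(y,t)-Du(\tilde y,\tilde t)|+r^{-1}|u(y,t)-u(y,\tilde t)|\le C\eta^*(r)\tag{1.2}$$
*whenever $\max\{|y-\tilde y|,|t-\tilde t|^{1/2}\}\le r\le1$.*
3. *If in addition $f\in C^{k,\beta}$, $k\geq1$, then $\|u\|_{C^{k,\beta}(Q^+_{1/8})}$ is bounded in terms of $n,N,k,\beta$ and $\|f\|_{C^{k,\beta}}$.*

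**Theorem D (sharpness).** *Let $\omega$ be a concave modulus of continuity with $\omega=1$ on $[1,\infty)$. There are a $C^{1,\omega}$ domain in $\mathbb R^3$ and an embedded minimal surface $M$ in it, defining a static $0$-flow with a half-plane point at $0$, such that:*

1. *$|(T_{x_k}M)^\perp\nu(0)|\ge c\,\omega(|x_k|)$ along a sequence $x_k\to0$, with $c>0$;*
2. *if $\int_0^1\omega(s)\,ds/s=\infty$, then every half-plane orthogonal to $T_0S$ is a tangent cone of $M$ at $0$.*

So the exponent in the $C^{1,\alpha}$ statement cannot be improved, and $C^1$ regularity fails for every non-Dini modulus.

To my knowledge, Theorem A is new even for smooth curved barriers. Together with the interior theorem, it shows that Edelen's class $\mathcal D(n,N)$ of flows with good regularity is his entire class $\mathcal S(n,N)$; see [E, §8]. Below $C^2$, Theorem C appears to be new even for stationary integral varifolds.

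**Method.** We use no boundary monotonicity formula. Instead we improve flatness by a maximum principle, following Savin [Sa] and its adaptations in [Ga, DGS, DEGL]. Only the sign condition (F) is needed at the barrier; this sign is also used in [Ba] to prove avoidance. No boundary Harnack inequality is needed either. The interior theorem makes the blow-up single-valued away from the barrier, and the barrier has zero caloric measure.

## 2. Basic properties

We use standard facts on varifolds, flat chains and linear parabolic equations [Li], including Allard's integral compactness theorem. We also use the following three results.

**(I) Isoperimetric inequality** [Al, 7.1]. A compactly supported rectifiable $n$-varifold $V$ satisfies
$$\|V\|(\{\Theta^n\ge1\})\le C\,\|V\|(\mathbb R^N)^{1/n}\,\|\delta V\|(\mathbb R^N).$$

**(R) Interior regularity** [ST, Theorem 1.1, the remarks after it, and §2]. There is $\varepsilon_*(n,N)>0$ with the following property. Suppose an integral Brakke flow on $Q_1$ has $0\in\mathcal M(0)$, has $|z|\le E\le\varepsilon_*$ on $\mathcal M$, and satisfies
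$$\mu_t(\{|y|<r\})\le\tfrac54|B_r^n|\quad\text{for all $t$ and }r=\tfrac18,\tfrac14,1 .$$
Then over $Q^n_{1/8}$, $\mathcal M$ is a smooth graph moving by mean curvature, with $C^l$ norm at most $C_lE$ for each $l$. For $t<0$, $\mu_t$ is the area measure of the graph there. (The last assertion follows for a.e. $t$ from constancy and the mass bound, and then for all $t<0$ from (2.1) below.)

**(U)** Limits of unit-regular integral Brakke flows without boundary are unit-regular [SW, Theorem 4.2].

**Lemma 1.** *If $S$ is $C^2$, a free-boundary Brakke flow supported in $\Omega$ in the sense of [E] is locally a $\Lambda$-flow, with $\Lambda=n\sup|A_S|$. Conversely, a $0$-flow is a flow in the sense of [E].*

*Proof.* In [E], the field $h=S^T(H)$ is tangent to $S$ on $S$, the left side of (F) vanishes for $Y$ tangent to $S$, and (B) holds when $\partial_\nu\phi=0$. The local bounds on mass and on $\int|h|^2dm$ are in [E, §4].

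Let $\pi$ be the nearest point projection to $S$. Let $\chi_\sigma=\chi(d/\sigma)$, where $\chi$ is a nonincreasing cutoff equal to $1$ near $0$. For inward $Y$, put $Y_1=((Y\cdot\nu)\nu)\circ\pi$. Then $Y-\chi_\sigma Y_1$ is tangent to $S$. Since $\chi'\le0$, we have $\operatorname{div}_V(\chi_\sigma Y_1)\le\chi_\sigma\operatorname{div}_VY_1$ on $\overline\Omega$. Also $T_xV_t\subset T_xS$ for $\mu_t$-a.e. $x\in S$. Letting $\sigma\to0$ therefore bounds the left side of (F) by $\int_S(Y\cdot\nu)\operatorname{div}_V\nu\,d\mu_t$, which gives (F).

For (B), test with $(1-\chi_\sigma)\phi+\chi_\sigma\,\phi\circ\pi$ and use dominated convergence. This extension of the test functions was observed in [Ba].

For the converse, apply (F) to $\pm Y$ with $Y$ tangent, and discard the normal part of $h$ on $S$. ∎

Taking $\phi=\psi^2$ in (B) gives
$$\mu_t(\psi^2)\Big|_{t_1}^{t_2}+\frac12\int_{t_1}^{t_2}\!\!\int\psi^2|h|^2dm\le2\int_{t_1}^{t_2}\!\!\int(|D\psi|^2+|\psi\,\partial_t\psi|)\,dm.\tag{2.1}$$
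Hence $\mu_t(\psi^2)-Ct$ is locally nonincreasing for time-independent $\psi$, and $\operatorname{spt}\mu_t\subset\mathcal M(t)$ for $t>\inf I$.

Given a compact $K\subset U$, choose a smooth field $Z$ with $Z\cdot\nu\ge1$ a.e. on $S\cap K$. If $\operatorname{spt}\psi\subset K$ and $|Y|\le1$, then $\psi^2(Y+Z)$ is inward. So (F) gives, for a.e. $t$,
$$\|\delta(\psi^2V_t)\|(\mathbb R^N)\le C\int(\psi^2+|\psi D\psi|+\psi^2|h|)\,d\mu_t.\tag{2.2}$$
Here and in the next lemma, constants depend only on $n,N$ and upper bounds for $\Lambda$ and $\|Z\|_{C^1(K)}$.

**Lemma 2 (clearing out).** *If $X\in\mathcal M$, $r\le1$ and $\overline{Q_r(X)}\subset K\times I$, then $m(Q_r(X))\ge c\,r^{n+2}$.*

*Proof.* Scale to $r=1$. Put $Q^k=Q_{1/2+2^{-k-1}}(X)$ and $m_k=m(Q^k)$. Choose $0\le\psi\le1$ equal to $1$ on $Q^{k+1}$, vanishing near the parabolic boundary of $Q^k$, with $|D\psi|^2+|\partial_t\psi|\le C4^k$. By (2.1), on $Q^k$,
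$$\sup_t\mu_t(\psi^2)+\int\psi^2|h|^2dm\le C4^km_k .$$
Apply (I) to $\psi^2V_t$, use (2.2), and integrate in time. Cauchy–Schwarz gives
$$m_{k+1}\le C(4^km_k)^{1/n}\,2^km_k\le C8^km_k^{1+1/n}.$$
If $m_0<c$ with $c$ small, then $m_k\to0$, so $m(Q_{1/2}(X))=0$. The inequality $m_0<c$ persists when $X$ is moved slightly forward in time, extending the flow by zero if necessary. Then $m$ vanishes near $X$, a contradiction. ∎

In particular, restricting a flow to $t\le t_0$ does not change $\mathcal M(t_0)$.

**Lemma 3 (compactness).** *Let $\mu^j$ be $\Lambda_j$-flows in $\Omega_j$ on $U\times I$, with locally uniform mass bounds and $\Lambda_j\to\Lambda$. Suppose that $\Omega_j=\Omega$ for all $j$, or that $\Omega_j\to\Omega$ in $C^1_{loc}(U)$. Then along a subsequence:*

- *(a) $\mu^j_t\to\mu_t$ for every $t$, and $(\mu_t)$ is a $\Lambda$-flow in $\Omega$;*
- *(b) limits in $U\times I$ of points of $\mathcal M^j$, at times greater than $\inf I$, lie in $\mathcal M$;*
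- *(c) if $t_j\to t>\inf I$ and $0\le\phi\in C_c(U)$, then $\limsup_j\mu^j_{t_j}(\phi)\le\lim_{s\uparrow t}\mu_s(\phi)$.*

*Proof.* We follow [Il, §7]. By (2.1) and Helly's theorem, $\mu_t^j$ subconverges for every $t$, and (c) holds. Also $\int|h_j|^2dm_j$ is locally bounded. So $h_jm_j\to hm$ along a subsequence, with lower semicontinuity of weighted $L^2$ norms, and (B) passes to the limit.

Locally, one field $Z$ works for all large $j$. So Lemma 2 gives (b), and (2.2) bounds $\int_J\|\delta V^j_t\|(U')\,dt$ for $U'\Subset U$ and compact $J\subset I$.

By Fatou's lemma and Allard's theorem, for a.e. $t$ the measure $\mu_t$ is the weight of an integral varifold $V_t$. Moreover $V_t^j\to V_t$ in $U'$ along any subsequence on which $\|\delta V^j_t\|(U')$ is bounded. The set of $t\in J$ with $\|\delta V_t^j\|(U')>\lambda$ has measure at most $C/\lambda$. Dominated convergence on its complement, followed by $\lambda\to\infty$, gives $V^j_t\,dt\to V_t\,dt$.

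Let $Y$ be inward for $\Omega$, and let $\psi$ be a cutoff equal to $1$ on its support. For suitable $\gamma_j\to0$, the field $Y+\gamma_j\psi^2Z$ is inward for $\Omega_j$. Integrate (F) for this field against a nonnegative function of time and let $j\to\infty$. The left side converges and the right side is upper semicontinuous. Using a countable dense family of inward fields, we obtain (F) for a.e. $t$. ∎

If $\phi\ge0$ is $C^2$ and $D\phi(\cdot,t)$ is inward, then (F) and (B) give
$$\mu_t(\phi)\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int(\partial_t\phi-\operatorname{tr}_{V_t}D^2\phi+\Lambda|D\phi|)\,dm.\tag{2.3}$$

**Lemma 4 (maximum principle).** *Let $g$ be smooth, and suppose $g|_{\mathcal M\cap\{t\le t_0\}}$ has a local maximum at $X_0=(x_0,t_0)$, where $t_0>\inf I$. If $x_0\in S$, assume that $S$ is $C^1$ near $x_0$ and $Dg(X_0)\cdot\nu(x_0)>0$. Then for some $n$-plane $T$,*
$$\partial_tg-\operatorname{tr}_TD^2g+\Lambda|Dg|\ge0\quad\text{at }X_0 .$$

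*Proof.* Suppose not. Replace $g$ by $g-g(X_0)-|x-x_0|^4-(t-t_0)^2$. On a small $Q_r(X_0)$, the displayed expression is negative for every $T$, and $Dg\cdot\nu>0$ on $S$.

For small $\gamma>0$, the function $\phi=(g+\gamma)_+^3$ vanishes near $\mathcal M\cap(\overline{Q_r(X_0)}\setminus Q_{r/2}(X_0))$. After multiplying $\phi$ and $D\phi$ by a spatial cutoff, we may therefore apply (2.3):
$$0\le\int_{Q_r(X_0)}3(g+\gamma)_+^2\,(\partial_tg-\operatorname{tr}_{V_t}D^2g+\Lambda|Dg|)\,dm .$$
By Lemma 2 the right side is negative, a contradiction. ∎

**Lemma 5 (flows in a plane).** *Let $\Omega$ be $\{x_n>-a\}$ or $\mathbb R^N$, let $U$ be convex, and suppose $\mathcal M\subset L\times I$. Then $\mu_t$ is nonincreasing in $t$, and for a.e. $t$ it is an integer multiple of $\mathcal H^n\llcorner(L\cap\Omega\cap U)$.*

*Proof.* For a.e. $t$, $\mu_t=\vartheta\,\mathcal H^n\llcorner(L\cap\Omega)$ with $\vartheta$ integer valued. Apply (F) to $\pm Y$ supported in $\Omega$. This gives $D\vartheta=\vartheta h$ as distributions on $L\cap\Omega\cap U$. An integer-valued $W^{1,1}_{loc}$ function on a connected set is constant, so $h=0$. Now use (B). ∎

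## 3. Improvement of flatness

**Lemma 6.** *Let $\mu^j$ be $(a_j,\delta_j,E_j)$-flat, with $a_j\to a$ and $\delta_j,E_j\to0$. Then $\mu_t^j\to\mathcal H^n\llcorner P_a$ in $B_1$ for $-1<t<0$. If $t_j\to t\in(-1,0]$ and $K\subset B_1$ is compact, then*
$$\limsup_j\mu^j_{t_j}(K)\le\mathcal H^n(P_a\cap K).\tag{3.1}$$

*Proof.* Lemma 5 applies to any subsequential limit. By (iii), its multiplicity is at most $1$. By (iv) and Lemma 3(b), it is nonzero at times arbitrarily close to $0$. Since it is nonincreasing, it equals $\mathcal H^n\llcorner P_a$ for all $t\in(-1,0)$. Lemma 3(c) gives (3.1). ∎

**Corollary 7.** *For each $\rho>0$ there are $\kappa_\rho,C_\rho>0$ with the following property. Suppose a flow is $(a,\kappa_\rho,E)$-flat with $E\le\kappa_\rho$. Suppose $X=(y,z,t)\in\mathcal M$ and $Q_{2\rho}(X)\subset Q_1\cap(\Omega\times\mathbb R)$. Then the part of $\mathcal M$ over $Q^n_{\rho/8}(y,t)$ is a single smooth graph, with $C^3$ norm at most $C_\rho E$ and multiplicity one before time $t$.*

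*Proof.* Along a sequence of counterexamples with $\kappa_\rho\to0$, (3.1) shows that the hypotheses of (R) eventually hold in $Q_\rho(X)$ after rescaling. This is a contradiction. ∎

**Proposition 8.** *For $\beta\in(0,1)$ there are $\theta\in(0,\frac18)$, $\kappa\in(0,1)$ and $C$ with the following property. Suppose a flow is $(a,\kappa E,E)$-flat, with $0<E\le\kappa$, $a\le\theta/4$ and $0\in\mathcal M(0)$. Then there is a rotation $\mathcal R$ fixing $e_n$, with $|\mathcal R-\mathrm{Id}|\le CE$, such that the flow rotated by $\mathcal R$ and dilated by $1/\theta$ is $(a/\theta,\kappa E,\theta^\beta E)$-flat.*

*Proof.* The constants $\theta$ and $C$ are fixed in Step 4 by estimates for the heat equation. Take flows satisfying the hypotheses with $\kappa_j\to0$, $E_j\le\kappa_j$ and $a_j\to a$. It suffices to prove the conclusion along a subsequence. Conditions (i) and (iv) are inherited, and (iii) follows from (3.1). It remains to prove (ii).

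**Step 1: the blow-up.** Pass to a subsequence along which the sets
$$\{(y,z/E_j,t):(y,z,t)\in\mathcal M^j\}$$
converge in the Kuratowski sense to a set $\mathcal K\subset\{(y,w,t):y_n\ge-a,\ |w|\le1\}$. Let
$$\mathcal Z=B^n_{1/2}(-ae_n)\times(-\tfrac12,0].$$
By Lemma 6 and closedness, $\mathcal K$ has a nonempty fibre over every point of $\overline{\mathcal Z}\cap\{y_n\ge-a\}$.

If $y_n>-a$, the fibre over $(y,t)$ is a single point. Indeed, take two sequences of points of $\mathcal M^j$ converging to $(y,0,t)$. For each $j$, apply Corollary 7 at the later of the two points. Their $z$-coordinates then differ by $o(E_j)$.

Fix a unit vector $\xi\in\mathbb R^{N-n}$. Let $\overline v(y,t)$ and $\underline v(y,t)$ be the maximum and minimum of $\xi\cdot w$ on the fibre. Extend both to $\overline{\mathcal Z}$ by even reflection across $\{y_n=-a\}$. Then $\overline v$ is upper semicontinuous, $\underline v$ is lower semicontinuous, and they agree off $\{y_n=-a\}$.

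**Step 2: comparison.** Let $\varphi\in C(\overline{\mathcal Z})$ be caloric in $\mathcal Z$ and even across $\{y_n=-a\}$. Suppose $\overline v\le\varphi$ on the parabolic boundary $\partial_p\mathcal Z$. We claim that $\overline v\le\varphi$ in $\mathcal Z$.

Suppose not, and put $\varphi_\gamma=\varphi+\gamma(t-y_n)$. For small $\gamma>0$, the maximum of $\overline v-\varphi_\gamma$ on $\overline{\mathcal Z}\cap\{y_n\ge-a\}$ strictly exceeds its maximum on $\partial_p\mathcal Z\cap\{y_n\geq -a\}$. Define
$$g_j(y,z,t)=\frac{\xi\cdot z+|z|^2}{E_j}-\varphi_\gamma(y,t).$$
Let $X_j=(x_j,t_j)$ maximize $g_j$ on the part of $\mathcal M^j$ over $\overline{\mathcal Z}$. Since $|z|^2/E_j\le E_j$ there, the projections $(y_j,t_j)$ subconverge to a point of $\mathcal Z$. So the derivatives of $\varphi_\gamma$ at these points are bounded.

If $x_j\in S_j$, then $(y_j)_n\to-a$ and $|\nu_j-e_n|\le C\kappa_jE_j$. Since $\partial_n\varphi=0$ on $\{y_n=-a\}$,
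$$Dg_j(X_j)\cdot\nu_j(x_j)=\gamma+o(1)>0 .$$
Thus Lemma 4 applies at $X_j$, whether or not $x_j\in S_j$.

Let $T$ be any $n$-plane, and put $\sigma=\operatorname{tr}(TL^\perp)\geq0$. If $T_{yy}$ is the upper $n\times n$ block of $T$, then $\mathrm{Id}-T_{yy}$ is nonnegative with trace $\sigma$. Hence, for large $j$,
$$\operatorname{tr}_TD^2g_j\ge\frac{2\sigma}{E_j}-\Delta\varphi_\gamma-\sigma|D^2\varphi_\gamma|\ge-\Delta\varphi_\gamma\quad\text{at }X_j .$$
Also $\Lambda_j|Dg_j|=O(\kappa_j)$. So for every $T$,
$$\partial_tg_j-\operatorname{tr}_TD^2g_j+\Lambda_j|Dg_j|\le-\gamma+o(1)<0\quad\text{at }X_j .$$
This contradicts Lemma 4 and proves the claim.

**Step 3: identifying the blow-up.** Let $\varpi_{y,t}$ be the caloric measure of $\mathcal Z$ at $(y,t)$. On $\partial_p\mathcal Z$, approximate $\overline v$ from above by a decreasing sequence of continuous even functions, and apply Step 2 to their caloric extensions. Do the same with $-\xi$ in place of $\xi$. We obtain
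$$\int\underline v\,d\varpi_{y,t}\le\underline v(y,t)\le\overline v(y,t)\le\int\overline v\,d\varpi_{y,t}.$$
Caloric measure is absolutely continuous on the base and on the lateral boundary of $\mathcal Z$. It therefore vanishes on $\{y_n=-a\}$, and all four quantities agree.

Hence, over $\mathcal Z\cap\{y_n\ge-a\}$, the set $\mathcal K$ is the graph of an even caloric map $v:\mathcal Z\to\mathbb R^{N-n}$. It satisfies $|v|\le1$ and $v(0,0)=0$.

**Step 4: conclusion.** On $Q^n_{1/8}$ we have $|Dv|+|D^2v|+|\partial_tv|\le C_0(n,N)$. Evenness gives $|\partial_nv(0,0)|\le C_0a\le C_0\theta$. Put $\ell(y)=\sum_{i<n}\partial_iv(0,0)y_i$. Then
$$|v-\ell|\le C_1(n,N)\theta^2\quad\text{on }\overline{Q^n_\theta}.$$
Fix $\theta$ with $C_1\theta^2\le\frac12\theta^{1+\beta}$. For large $j$ we then have $|z-E_j\ell(y)|\le\theta^{1+\beta}E_j$ on $\mathcal M^j\cap Q_\theta$. The graph of $E_j\ell$ contains $e_n$. A rotation fixing $e_n$, within $CE_j$ of the identity, takes this graph to $L$. This proves (ii). ∎

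## 4. Proof of Theorem C

On $(0,1]$, $\eta$ is nondecreasing, $\eta(r)/r^\beta$ is nonincreasing, and $\omega\le\eta\le3\varepsilon$. Also $\eta(0+)=0$ and $\eta\le\eta^*$.

**Step 1: iteration.** Fix $X=(x,t)\in\mathcal M\cap Q_{3/4}$. Let $d=d(x)$ and let $p\in S$ be a nearest point. We claim that there is $\gamma=\gamma(n,N,\beta)>0$ such that, if $d>0$:

> $(*)$ $\mathcal M\cap Q_{\gamma d}(X)$ is a smooth flow, of multiplicity one before time $t$. At $X$, (1.1) holds and $|T_xM_t-L|\le C\eta^*(1)$.

For $d>1/32$ this is Corollary 7 with $\rho=1/64$.

Suppose $0\le d\le1/32$. Put $r_k=\theta^k/8$ and $E_k=C_*\eta(r_k)$, with $C_*$ chosen below. Call $k$ *good* if $d\le r_k/4$ and there is an $n$-plane $T_k\ni\nu(p)$ with the following property. After moving $X$ to the origin, rotating $(\nu(p),T_k)$ to $(e_n,L)$, and dilating by $1/r_k$, the flow is $(d/r_k,\kappa E_k,E_k)$-flat.

In these coordinates the barrier has slope at most $C\omega(r_k)$, and $\Lambda$ becomes at most $\varepsilon r_k$. So (i) holds whenever $d\le r_k/4$, if $C_*$ is large.

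For $k=0$, take $T_0\ni\nu(p)$ with $|T_0-L|\le C\varepsilon$. Then (ii) holds if $C_*$ is large, and (iii) holds by (3.1) if $\varepsilon_0$ is small. So $0$ is good. Fix $C_*$, and require $3C_*\varepsilon_0\le\min\{\kappa,\kappa_{\theta/8}\}$.

We have $\theta^\beta E_k\le E_{k+1}$. By Proposition 8, if $k$ is good and $d\le r_{k+1}/4$, then $k+1$ is good, with
$$|T_{k+1}-T_k|\le CE_k .\tag{4.1}$$

If $d>0$, the last good $k$ satisfies $\theta r_k/4<d\le r_k/4$. At this scale, Corollary 7 with $\rho=\theta/8$ gives smoothness and
$$|T_xM_t-T_k|+d|A|+d^2|\nabla A|\le CE_k\le C\eta(d).$$
Since $\nu(p)\in T_k$ and $\sum_kE_k\le C\eta^*(1)$, this proves $(*)$.

**Step 2: points on the barrier.** If $d=0$, every $k$ is good and $E_k\to0$. Take a subsequence with $T_k\to T$. By (4.1), also $T_{k-i}\to T$ for each fixed $i\geq1$. Apply Lemma 6 at the scales $r_{k-i}$, at rescaled time $-\theta^{2i}$. It shows that $r_k^{-n}\mu_{t-r_k^2}(x+r_k\,\cdot\,)$ converges in $B_{\theta^{-i}}$ to the inner half of $T$. So $X$ is a half-plane point. In particular, $X$ is a limit of points of $\mathcal M$ lying in $\Omega$.

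Next fix $t\in(-\frac14,0]$ and let $\Gamma=\mathcal M(t)\cap S\cap B_{1/2}$. By (iii) at all good scales,
$$\Theta:=\sup\{r^{-n}\mu_t(\Gamma\cap B_r(x)):x\in\Gamma,\ r\le\tfrac18\}<\infty .$$
For $r_{k+1}<r\le r_k$, the set $\Gamma\cap B_r(x)$ lies within $C\varepsilon r$ of both $x+T_k$ and $x+\nu(x)^\perp$. Since $\nu(x)\in T_k$, it lies within $C\varepsilon r$ of an $(n-1)$-plane. It is therefore covered by $C\varepsilon^{1-n}$ balls of radius $\varepsilon r$ centred on $\Gamma$. This gives $\Theta\le C\varepsilon\Theta$, so $\Theta=0$. Hence $\mu_t(S\cap B_{1/2})=0$.

**Step 3: no part of the flow vanishes early.** Statement $(*)$ concerns only backward neighbourhoods, so this needs an argument.

By $(*)$, each $M_t$ with $-\frac12<t\le0$ is a smooth properly embedded submanifold of $\Omega\cap B_{3/4}$. The tangential part of $e_n$ on it is $e_n+O(\varepsilon)$. Call the integral curves of this tangent field *rising curves*. They have speed at most $1$, and $x_n-f(x')$ increases along them at rate at least $\frac34$. A rising curve starting in $B_{8/15}$ therefore exists for parameter length $\frac18$. It ends over a fixed compact subset of
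$$G=\{y:|y|<\tfrac23,\ y_n>\tfrac1{16}\}.$$

Let $x\in\mathcal M(t)\cap\overline{B_{1/2}}$. By Step 2, $(x,t)$ is a limit of points of $\mathcal M$ in $\Omega$. Follow their rising curves for a parameter length $\sigma\le\frac18$ and pass to the limit. This gives a point of $M_t$ within distance $\sigma$ of $x$. Hence $M_t$ is dense in $\mathcal M(t)\cap B_{1/2}$. Taking $t=0$ and $\sigma=\frac18$, and using (iv), we also find a point of $M_0$ over $G$.

Whenever $\mathcal M$ has a point over some $(y,t)\in G\times(-\frac12,0]$, Corollary 7 shows that it is a single smooth graph over $Q^n_{1/512}(y,t)$. Since $G$ is connected, $\mathcal M$ is a single smooth graph over all of $G\times(-\frac12,0]$. In particular $M_t\cap B_{1/2}\ne\emptyset$.

Now fix $t\in(-\frac14,0)$. Let $O$ be the set of $x\in M_t\cap B_{3/4}$ such that $(x,t)$ is a limit of points of $\mathcal M$ with later times. The set $O$ is relatively closed. If $x\in O$, apply $(*)$ at a nearby later point. It shows that the flow is smooth with multiplicity one in a full space-time neighbourhood of $(x,t)$. So $O$ is also relatively open.

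The set $O$ contains the points over $G$, and rising curves join every point of $M_t\cap B_{1/2}$ to such a point. Hence $O\supset M_t\cap B_{1/2}$. With Steps 1 and 2, this proves part 1.

**Step 4: the Dini case.** We have
$$\sup_{s\ge r}(r/s)^\beta\omega(s)\le\beta r^\beta\int_r^\infty\omega(s)s^{-1-\beta}ds .$$
So the hypothesis of part 2 and Fubini's theorem give $\eta^*(1)\le C\varepsilon$. By $(*)$, $|T_xM_t-L|\le C\varepsilon$.

Let $F(x')$ be the point of $S$ over $x'$, and let $\bar\nu=\nu\circ F$. Choose $\chi\in C_c^\infty(B_1^{N-1})$ with $\int\chi=1$. On $B_{1/2}$ define
$$\Psi(x)=F(x')+x_n\int\bar\nu(x'+x_nw)\chi(w)\,dw .$$
Its derivatives are
$$D_{x'}\Psi=DF-\int\bar\nu(x'+x_nw)\otimes D\chi\,dw,\qquad\partial_n\Psi=\int\bar\nu(x'+x_nw)\big(\chi-\operatorname{div}(w\chi)\big)dw .$$
Thus $|D\Psi-\mathrm{Id}|\le C\varepsilon$, $D\Psi$ has modulus of continuity $C\omega$, and $\Psi\in C^{k,\beta}$ if $f\in C^{k,\beta}$. Moreover $\partial_n\Psi=\nu$ on $\{x_n=0\}$, $\Psi^{-1}(\Omega)=\{x_n>0\}$, and $d\circ\Psi$ is comparable to $|x_n|$.

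In this chart, consider the part of $\mathcal M$ over $Q^+_{1/3}\cap\{y_n>0\}$. Its projection to that set is proper. It is a local diffeomorphism by part 1 and the tilt bound, so it is a covering. It has one sheet near $y=e_n/4$ by Step 3. So it is the graph of a $C^1$ map $u$ with $|u|+|Du|\le C\varepsilon$.

Let $T(y,t)$ be the tangent plane of $M_t$ at $\Psi(y,u(y,t))$. The normal velocity is the mean curvature, so $|\partial_tu|\le C|A|$ and $|\partial_tT|\le C(|\nabla A|+|A|^2)$. By (1.1),
$$|D_yT|+|\partial_tu|\le C\frac{\eta(y_n)}{y_n},\qquad|\partial_tT|\le C\frac{\eta(y_n)}{y_n^2}.\tag{4.2}$$

Take two points of $Q^+_{1/4}\cap\{y_n>0\}$ at parabolic distance at most $r\le\frac1{20}$. Move each a distance $r$ in the direction $e_n$, and join the new points by a segment. Integrating (4.2) along this path shows that the values of $T$ at the two points differ by at most $C\eta^*(r)$. Their images in $\mathbb R^N$ differ by at most $Cr$. Since $Du$ is a smooth function of $T$ and $D\Psi$, the first term in (1.2) is at most $C\eta^*(r)$.

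For the second term, write
$$u(y,t)=u(y+re_n,t)-\int_0^r\partial_nu(y+se_n,t)\,ds$$
at both times, and use (4.2) and the bound on $Du$ just proved. For $r>\frac1{20}$, (1.2) is trivial.

So $u$ and $Du$ extend continuously to $\{y_n=0\}$. By the density statement in part 1, the extended graph is all of $\mathcal M$ there. On $\{y_n=0\}$, (1.1) gives $\nu\in T$. Since $\partial_n\Psi=\nu$, this means $\partial_nu=0$. Part 2 is proved.

**Step 5: higher regularity.** If $f\in C^{1,\beta}$, then $\eta^*(r)\le C(f)r^\beta$, so (1.2) is the $C^{1,\beta}$ estimate.

Let $k\ge2$. Put $\mathbf t_i=(e_i,\partial_iu)$ and $g_{ij}=D\Psi\,\mathbf t_i\cdot D\Psi\,\mathbf t_j$. In $\{y_n>0\}$ the flow equation reads
$$\partial_tu-g^{ij}\partial_{ij}u=b:=J^z-Du\,J^y,\qquad(J^y,J^z)=g^{ij}(D\Psi)^{-1}D^2\Psi(\mathbf t_i,\mathbf t_j).\tag{4.3}$$
This is a scalar linear equation for each component of $u$, with $g^{ij},b\in C^{0,\beta}$. By orthogonality, $g^{in}=0$ on $\{y_n=0\}$ for $i<n$. Reflect these coefficients oddly, and reflect $u$, $b$ and the other coefficients evenly. The coefficients and $b$ remain in $C^{0,\beta}$.

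Let $\tilde u\in C^{2,\beta}_{loc}$ solve the reflected equation on $Q^n_{1/5}$ with the parabolic boundary values of $u$. By uniqueness, $\tilde u$ is even. For $\gamma>0$ and each component, $\pm(u-\tilde u)-\gamma(t-y_n)$ is a strict subsolution in $\{y_n>0\}$ with positive inward derivative on $\{y_n=0\}$. Its maximum over the half-cylinder is therefore attained where $u=\tilde u$. Letting $\gamma\to0$ gives $u=\tilde u$.

So $u\in C^{2,\beta}$, with estimates. If $u\in C^{l,\beta}$ and $2\le l<k$, then $g^{ij},b\in C^{l-1,\beta}$. The Schauder theory for the Neumann problem then gives $u\in C^{l+1,\beta}$ on a slightly smaller half-cylinder. Induction proves part 3. ∎

## 5. Proof of Theorem A

We first show that closeness to a half-plane at a single time is enough.

**Lemma 9.** *Let $\mu^j$ be $\Lambda_j$-flows in $\Omega_j$ on $B_{R_j}\times[0,2]$, with $R_j\to\infty$ and $\Lambda_j\to0$. Suppose $\Omega_j\to\Omega_\infty$ in $C^1_{loc}$, where $\Omega_\infty$ is $\{x_n>0\}$ or $\mathbb R^N$. Suppose also that $\mu_0^j\to\mu_0\le\mathcal H^n\llcorner(L\cap\Omega_\infty)$. Then the masses are locally uniformly bounded, and every limit flow satisfies $\mu_t\le\mu_0$ for all $t$.*

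*Proof.* Fix $q\in\Omega_\infty$ and $R>0$, and let
$$\phi=\big(R^2-|x-q|^2-(2n+1)t\big)_+^3 .$$
For large $j$, $D\phi$ is inward for $\Omega_j$. Indeed, either $S_j$ misses $B_R(q)$, or $(q-x)\cdot\nu_j(x)\to q_n>0$ uniformly on $S_j\cap B_R(q)$. Once $2\Lambda_jR\le1$, (2.3) gives $\mu^j_t(\phi)\le\mu^j_0(\phi)$. Taking $R$ large gives the mass bounds.

Given $(y,z)\in\overline{\Omega_\infty}$ with $z\ne0$, take $q=(y+e_n,Rz/|z|)$. Then $\phi$ vanishes on $L$. For large $R$ it is positive at $(y,z)$ for all $t\in[0,2]$. So every limit flow is supported in $L$, and Lemma 5 applies. ∎

Now let $(x_0,t_0)$ be a half-plane point. Choose coordinates in which it is the origin, $\nu(0)=e_n$, and the half-plane is $P_0$. Take $\beta=\alpha$ in the $C^{k,\alpha}$ case and $\beta=\frac12$ otherwise.

Dilate by $1/r_j$ and apply Lemma 9 on the time interval $[-1,1]$. Fix $j$ large and dilate by a further factor $2$. By Lemma 3(b) and (c), conditions (i)–(iii) of $(0,\varepsilon_0,\varepsilon_0)$-flatness hold on $B_1\times[-1,1]$. If $S$ is $C^{1,\mathrm{Dini}}$, we may also assume $\int_0^1\omega(s)\,ds/s\le\varepsilon_0$.

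Put $t_1=-\frac1{200}$, $t_2=\frac1{100}$, $B=B_{1/10}$, and
$$t_*=\max\{t\in[0,t_2]:\mathcal M(t)\cap\overline{B_{1/2}}\ne\emptyset\}.$$
Theorem C applies on $Q_1(0,t_*)$ and gives parts 2 and 3. By definition, $\mu_t(B)=0$ for $t_*<t\le t_2$.

Finally, $M_{t_*}\cap B_{1/2}$ is nonempty, and its points have Gaussian density one. If the flow is unit-regular in $\Omega$, it continues past $t_*$ near such a point. This forces $t_*=t_2$. ∎

## 6. Proof of Theorem B

We use Ilmanen's elliptic regularization [Il], as in [E, §9]. A rough barrier need not have enough tangent $C^1$ vector fields, so we use one-sided variations instead.

Let $\mathsf M$ be the mass of $\Sigma$. Let $\tilde\Omega=\Omega\times\mathbb R$, with last coordinate $s$, last unit vector $\mathbf e$, and projection $\pi$ to $\Omega$.

**Step 1: translators.** For $0<\epsilon<1$, minimize
$$I_\epsilon(W)=\epsilon^{-1}\int e^{-s/\epsilon}\,d\|W\|$$
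among locally rectifiable $(n+1)$-chains in the open set $\tilde\Omega$ that are supported in $\{s\ge0\}$ and have $\partial W=\Sigma\times\{0\}$. A minimizer $W$ exists by compactness and lower semicontinuity. Comparison with $\Sigma\times[0,\infty)$ gives $I_\epsilon(W)\le\mathsf M$. Regard $\|W\|$ as a Radon measure on $\mathbb R^{N+1}$ that does not charge $\partial\tilde\Omega$.

Let $Y$ be a smooth inward field supported in $\{s>0\}$, with flow $\Phi_\tau$. Since $Y\cdot D1_{\tilde\Omega}\ge0$ as a measure, $\tilde\Omega\subset\Phi_{-\tau}(\tilde\Omega)$ up to a null set for $\tau\ge0$. Both sets are the interiors of their closures, so the inclusion is exact.

The restriction of $(\Phi_{-\tau})_\#W$ to $\tilde\Omega$ is therefore a competitor. Restriction does not increase $I_\epsilon$, so $I_\epsilon(W)\le I_\epsilon((\Phi_{-\tau})_\#W)$. Differentiate at $\tau=0$ and replace $Y$ by $e^{s/\epsilon}Y$. We get
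$$\int(\operatorname{div}_WY+h\cdot Y)\,d\|W\|\le0,\qquad h=-\mathbf e^\perp/\epsilon .\tag{6.1}$$
Mollifying and adding a small multiple of $\psi^2Z$ extends (6.1) to $C^1$ inward fields.

The fields $\pm\phi\,\mathbf e$ are both inward, so
$$\int\mathbf e^\top\cdot D\phi\,d\|W\|=\epsilon^{-1}\int\phi\,|\mathbf e^\perp|^2\,d\|W\| .\tag{6.2}$$
Equivalently, $-\epsilon^{-1}\int\partial_s\phi\,d\|W\|=\int(h\cdot D\phi-\phi|h|^2)\,d\|W\|$.

Let $\tilde\mu^\epsilon_t$ be the translate of $\|W\|$ by $-(t/\epsilon)\mathbf e$, restricted to $\{s>0\}$. By (6.1) and (6.2), this is a $0$-flow in $\tilde\Omega$ for $t\ge0$. It is unit-regular in $\tilde\Omega$ by Allard's regularity theorem.

**Step 2: mass bounds.** Push $|\mathbf e^\top|^2\|W\|$ and $|\mathbf e^\perp|^2\|W\|$ forward by $s$, and call the resulting measures on $(0,\infty)$ $\mathsf F$ and $\mathsf G$. Slabs have finite mass, so (6.2) applies to $\phi=\phi(s)$. It gives $\mathsf F'=-\mathsf G/\epsilon$. Hence $\mathsf F$ is a nonincreasing function, and
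$$\epsilon\mathsf M\ge\|W\|(\{s=0\})+\int_{(0,\infty)}e^{-s/\epsilon}(\mathsf F\,ds-\epsilon\,d\mathsf F)=\|W\|(\{s=0\})+\epsilon\,\mathsf F(0+).$$
Consequently, for $0\le b<b'$,
$$\int|\mathbf e^\perp|^2d\|W\|\le\epsilon\mathsf M,\qquad\|W\|(\{b\le s\le b'\})\le(b'-b+\epsilon)\mathsf M.\tag{6.3}$$

**Step 3: the limit.** By Lemma 3 and (U), a subsequence of the $\tilde\mu^\epsilon$ converges as $\epsilon\to0$ to a $0$-flow $(\tilde\mu_t,\tilde h)$ that is unit-regular in $\tilde\Omega$.

For $b\ge0$ we have $\tilde\mu_t^\epsilon(\phi(\cdot-b\mathbf e))=\tilde\mu^\epsilon_{t+\epsilon b}(\phi)$. By (2.1), $\tilde\mu_t$ is therefore invariant in $s$ at every time at which it is continuous in $t$. This excludes only countably many times.

Fix $0\le\chi\in C_c^\infty((0,1))$ with $\int\chi=1$, and define
$$\mu_t(\phi)=\tilde\mu_t(\phi(x)\chi(s)),\qquad h=\int\chi(s)\,\tilde h\,ds .$$
For a.e. $t$, $\tilde\mu_t=\mu_t\times ds$ and $\mu_t$ is integral [Il, 8.5]. Testing (F) with $\pm\phi\,\mathbf e$ shows $\tilde h\cdot\mathbf e=0$.

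Now test (F) with $\chi(s)Y(x)$ and (B) with $\chi(s)\phi(x,t)$, and use $|h|^2\le\int\chi|\tilde h|^2ds$. This shows that $(\mu_t,h)$ is a $0$-flow in $\Omega$. It is unit-regular in $\Omega$ because its product with an interval is. By (6.3), $\mu_t(\mathbb R^N)\le\mathsf M$.

**Step 4: initial data.** Let $R^\epsilon_b=\pi_\#\partial(W\llcorner\{s\ge b\})$, so that $R_0^\epsilon=\Sigma$. The tangential Jacobian of $\pi$ on $W$ is $|\mathbf e^\perp|$. By (6.3) and Cauchy–Schwarz, $R^\epsilon_b-R^\epsilon_{b'}$ bounds a chain in $\Omega$ of mass at most
$$\mathsf M\big(\epsilon|b'-b|+\epsilon^2\big)^{1/2}.$$
By slicing, every unit interval contains a $b$ for which $R_b^\epsilon$ has mass at most $2\mathsf M$.

Compactness of cycles and the Arzelà–Ascoli argument now give a further subsequence along which $R^\epsilon_{t/\epsilon+s}\to\Sigma_t$ in the local flat topology, for all $t\ge0$ and $s\in[0,1]$. The family $\Sigma_t$ is continuous and $\Sigma_0=\Sigma$. For $0\le\phi\in C_c(\Omega)$, the coarea formula and Fatou's lemma give
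$$\mu_t(\phi)\ge\int\chi(s)\liminf_{\epsilon\to0}\|R^\epsilon_{t/\epsilon+s}\|(\phi)\,ds\ge\|\Sigma_t\|(\phi).$$
So $\mu_0$, and every limit of $\mu_t$ as $t\downarrow0$, dominates $\|\Sigma\|$ and has mass at most $\mathsf M$. Each therefore equals $\|\Sigma\|$. This proves part 1.

**Step 5: short-time regularity.** We adapt a blow-up argument of White used in [E, §9]. Let $K$ be a compact neighbourhood of $\Sigma$ such that $S$ is $C^1$ near $S\cap K$. Take any $X_j=(x_j,t_j)\in\mathcal M$ with $x_j\in K$ and $t_j\downarrow0$, and dilate by $t_j^{-1/2}$ about $(x_j,0)$.

Both $\Sigma$ and $S$ are $C^1$, and they meet orthogonally. So, after passing to a subsequence and applying a rigid motion, we are in the setting of Lemma 9. The limit initial measure is either $0$ or $\mathcal H^n\llcorner(L\cap\Omega_\infty)$, and the rescaled points $X_j$ converge to some $(x,1)$. By Lemmas 9 and 3(b), $x$ lies in the support of that measure. In particular $\operatorname{dist}(x_j,\Sigma)=o(\sqrt{t_j})$.

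If $x\in\Omega_\infty$, Lemma 3(b) and (c) show that (R) applies at $X_j$ for large $j$. If $x\in\partial\Omega_\infty$, they show that Theorem C applies in $Q_{1/2}(p_j,1)$, where $p_j$ is a barrier point nearest to the rescaled $x_j$. In both cases $X_j$ is a half-plane point or an interior point of density one. Interior points of density one are smooth by unit-regularity.

Since the sequence was arbitrary, there is $\tau>0$ such that the conclusion holds on $\mathcal M\cap(K\times(0,\tau))$, and this set stays a positive distance from $\partial K$.

It remains to exclude mass outside $K$. Choose a smooth $\psi$ that vanishes near $\Sigma$, equals $1$ outside $K$, and has $D\psi=0$ on $\mathcal M\cap\{0<t<\tau\}$. Multiply it by a cutoff at a large radius $R$ and apply (2.1). This gives $\mu_t(B_R\setminus K)\le C\mathsf Mt/R^2$ for $t<\tau$. Letting $R\to\infty$ finishes the proof. ∎

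## 7. Proof of Theorem D

We first build a slowly spiralling minimal surface and then fit a barrier to it.

**The surface.** Write $\zeta=s+i\tau$ with $\tau\ge0$. Fix a nonzero $0\le\chi\in C_c^\infty((1,2))$ and put
$$\psi(\zeta)=\frac1\pi\int\frac{\chi(\sigma)}{\sigma-\zeta}\,d\sigma .$$
This function is holomorphic for $\tau>0$ and smooth up to $\mathbb R$, where $\operatorname{Im}\psi=\chi$. Also $\psi(0)>0$, $|\psi|\le C(1+|\zeta|)^{-1}$ and $|\psi'|\le C(1+|\zeta|)^{-2}$.

For small $\varepsilon>0$ and $\zeta\neq0$, define
$$g(\zeta)=a+ib=\varepsilon\sum_{k\ge0}\omega(2^{-k})\psi(2^k\zeta).$$
Then $|g'|\le C\varepsilon/|\zeta|$, and
$$\Big|g(\zeta)-\varepsilon\psi(0)\sum_{2^k|\zeta|\le1}\omega(2^{-k})\Big|\le C\varepsilon\sum_{k\geq0}\omega(2^{-k})\min\{2^k|\zeta|,(2^k|\zeta|)^{-1}\}.\tag{7.1}$$
The right side is at most $C\varepsilon$ and tends to $0$ as $\zeta\to0$. So the same is true of $|b|$. On the real axis,
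$$|b(s)|+|s\,b'(s)|\le C\varepsilon\,\omega(|s|).\tag{7.2}$$

Let $F(\zeta)=\operatorname{Re}\int_0^\zeta(\cos g,\sin g,-i)$. This is a conformal minimal immersion with
$$F_s=(\cosh b\cos a,\cosh b\sin a,0),\qquad F_\tau=(-q,1),\qquad q=\sinh b\,(-\sin a,\cos a).$$

Suppose $|\zeta'|\le|\zeta|$. For $\xi$ on the segment joining them,
$$|DF(\xi)-DF(\zeta)|\le C\varepsilon\big(1+\log(|\zeta|/|\xi|)\big).$$
The logarithm has bounded average on the segment, so
$$|F(\zeta')-F(\zeta)-DF(\zeta)(\zeta'-\zeta)|\le C\varepsilon|\zeta'-\zeta| .$$
Thus $F$ is a bi-Lipschitz embedding. Let $M$ be its image. Its boundary curve $\gamma=F|_{\mathbb R}$ lies in $\mathbb R^2\times\{0\}$.

**The barrier.** Set $q(0)=0$. By (7.2) and the bound on $g'$, we have $|q(s)|+|s\,q'(s)|\le C\varepsilon\omega(|s|)$. Treating the cases $|s-s'|\le|s|/2$ and $|s-s'|>|s|/2$ separately, concavity of $\omega$ gives
$$|q(s)-q(s')|\le C\varepsilon\,\omega(|s-s'|).$$
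Since $q\cdot\gamma'=0$, integration gives
$$|q(s)\cdot(\gamma(s')-\gamma(s))|\le C\varepsilon|s-s'|\,\omega(|s-s'|).$$
As $\gamma$ is bi-Lipschitz, these two inequalities are the hypotheses of the Whitney–Glaeser extension theorem [Gl] for the jet $(0,q)$ on $\gamma(\mathbb R)$. We obtain $f\in C^{1,\omega}(\mathbb R^2)$ with $|Df|\le C\varepsilon$, $f\circ\gamma=0$ and $Df\circ\gamma=q$.

Let $\Omega=\{x_3>f(x_1,x_2)\}$. Since $\partial_\tau(F_3-f(F_1,F_2))=1+Df\cdot q>0$, the interior of $M$ lies in $\Omega$. Along $\partial M\setminus\{0\}$, the inner conormal $F_\tau/|F_\tau|$ equals $\nu$. Apply the divergence theorem outside a small half-disc about $0$ and let its radius tend to zero:
$$\int_M\operatorname{div}_MY=-\int_{\partial M}Y\cdot\nu .$$
So $M$ is a static $0$-flow with $h=0$.

**Tangent cones.** Suppose $r_j\downarrow0$ and $a(ir_j)\to a_\infty$ modulo $2\pi$. By (7.1), the derivatives of the uniformly bi-Lipschitz maps $r_j^{-1}F(r_j\,\cdot\,)$ converge away from $0$ to the derivative of
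$$(s,\tau)\mapsto(s\cos a_\infty,\ s\sin a_\infty,\ \tau).$$
So the corresponding multiplicity-one half-plane is a tangent cone. Since $\nu(0)=e_3$, the origin is a half-plane point.

If $\omega$ is not Dini, then $\sum_k\omega(2^{-k})=\infty$, and (7.1) gives $a(ir)\to\infty$ as $r\downarrow0$. By continuity, every value of $a_\infty$ occurs. This proves part 2.

For part 1, choose $s_0$ with $\chi(s_0)>0$ and put $x_k=F(2^{-k}s_0)$. Then $|x_k|$ is comparable to $2^{-k}$, and
$$|(T_{x_k}M)^\perp e_3|=\tanh b(2^{-k}s_0)\ge c\,\varepsilon\,\omega(2^{-k}).\qquad∎$$
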